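\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Lie}{Lie}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\title{Root enumeration in complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every integer $k$, the $k$-th root enumerator of each complex reflection group $G(m,p,n)$ is a proper character. We then determine all the finite complex reflection groups with this property. Exactly thirteen irreducible groups fail to have it; the real ones among them are $E_6$ and $E_8$.
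\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Groups with proper root enumerators}

The {\em $k$-th root enumerator} of a finite group $G$ is the class function
\[
\rho_k^G(y):=|\{x\in G : x^k=y\}| \qquad (k\in\ZZ).
\]
By a theorem of Frobenius it is a virtual character; see~\cite[Problem 4.7]{Isaacs}. A virtual character is {\em proper} if none of its multiplicities is negative. We call $G$ {\em root-positive} if $\rho_k^G$ is proper for every $k$.

Scharf proved that the symmetric groups are root-positive~\cite{Scharf}, and that $K\wr S_n$ is root-positive whenever $K$ is~\cite[2.4.18]{Thesis}. This covers the Weyl groups of types $A$ and $B$. Adin, Heged\"us and Roichman settled type $D$ in~\cite[Theorem 1.2]{AHR}.

These groups belong to one family. Let $\ZZ_m$ be the group of complex $m$-th roots of unity. For $p\mid m$, the group $G(m,p,n)$ consists of the $n\times n$ monomial matrices whose nonzero entries lie in $\ZZ_m$ and have product in $\ZZ_{m/p}$. Scharf's theorems give the case $p=1$, and the theorem of~\cite{AHR} is the case $m=p=2$. Our main result covers all values of the parameters.

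\begin{theorem}\label{t:main}
For all positive integers $m,p,n$ with $p\mid m$, and every integer $k$, the $k$-th root enumerator of $G(m,p,n)$ is a proper character.
\end{theorem}

By the Shephard--Todd classification, a finite complex reflection group is a direct product of groups $G(m,p,n)$ and of exceptional groups $G_4,\dots,G_{37}$. Theorem~\ref{t:main} does not extend to all of these, and we determine how far it does.

\begin{theorem}\label{t:class}
A finite complex reflection group is root-positive if and only if none of its irreducible components appears in the following list. The second column gives a value of $k$ for which $\rho_k$ is not proper.
\[
\begin{array}{l|l}
G_4,\ G_5,\ G_8,\ G_{10},\ G_{16},\ G_{18},\ G_{20},\ G_{25},\ G_{26},\ G_{32} & k=2\\
G_{33},\ G_{35}=W(E_6) & k=3\\
G_{37}=W(E_8) & k=10
\end{array}
\]
\end{theorem}

\begin{corollary}
A finite Coxeter group is root-positive if and only if it has no component of type $E_6$ or $E_8$.
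\end{corollary}

The exceptional groups are treated case by case, using their known structure and character tables. Each case is a finite computation, and some of them may have been noticed before.

\subsection{Twisted enumerators and higher Lie characters}

For a linear character $\xi$ of $G$ define the {\em twisted root enumerator}
\[
\rho^G_{k,\xi}(y):=\sum_{x\in G:\ x^k=y}\xi(x).
\]
A linear character $\xi$ of a finite group $K$ gives the linear character $\tilde\xi(g_1,\dots,g_n;\sigma):=\xi(g_1\cdots g_n)$ of $K\wr S_n$. If $N\trianglelefteq K$ and $K/N$ is abelian, let
\[
G(K,N,n):=\{(g_1,\dots,g_n;\sigma)\in K\wr S_n : g_1\cdots g_n\in N\}.
\]
Theorem~\ref{t:main} is a special case of the next result, which for $N=K$ is Scharf's theorem on wreath products.

\begin{theorem}\label{t:wreath}
Let $K$ be a finite group, and let $k,n\ge1$.
\begin{enumerate}
\item[(a)] If $\xi$ is a linear character of $K$ and $\rho^K_{h,\xi}$ is proper for every $h\mid k$, then $\rho^{K\wr S_n}_{k,\tilde\xi}$ is proper.
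\item[(b)] If $K/N$ is abelian and the hypothesis of {\rm (a)} holds for every $\xi\in\Irr(K/N)$, then $\rho_k^{G(K,N,n)}$ is proper.
\end{enumerate}
\end{theorem}

For $G(m,p,n)$ we get an explicit decomposition. Definition~\ref{d:psi} attaches to each conjugacy class $C$ of $G(m,1,n)$ a {\em higher Lie character} $\psi^C$, which is induced from a linear character.

\begin{theorem}\label{t:explicit}
For every integer $k$,
\[
p\cdot\rho_k^{G(m,p,n)}=\sum_C\psi^C\!\downarrow_{G(m,p,n)},
\]
summed over the conjugacy classes $C$ of $G(m,1,n)$ whose elements satisfy $x^k\in\ZZ_p\cdot I$. Consequently $\rho_l^{G(m,p,n)}-\rho_k^{G(m,p,n)}$ is proper whenever $k\mid l$.
\end{theorem}

For $m=p=2$ this is the formula for $2\rho_k^{D_n}$ in~\cite[Theorem 1.6]{AHR}. We follow the plan of that paper: twist by linear characters, compare two generating functions, and divide using Frobenius' theorem. The new ingredient is one identity, Theorem~\ref{t:identity}, valid for every $K$ and $\xi$. For trivial $K$ it is the symmetric function form of Scharf's theorem; see~\cite{ST}. The quotient $G(m,1,n)/\ZZ_p$, which is implicit in Theorem~\ref{t:explicit}, is the dual group used by Caselli~\cite{Caselli} to construct Gelfand models.

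The identity also applies to the group $A(B_n)$ of signed permutation matrices of determinant $1$. This is one of the groups in~\cite[Problem 7.4]{AHR}, where it is observed that $A(B_n)$ is root-positive for odd $n$ but not for $n=10$. Denote the $2$-adic valuation by $v_2$.

\begin{theorem}\label{t:ABn}
Let $k,n\ge1$.
\begin{enumerate}
\item[(a)] If $\theta\in\Irr(A(B_n))$ has negative multiplicity in $\rho_k^{A(B_n)}$, then $v_2(k)=v_2(n)\ge1$ and $\theta(-1)=-\theta(1)$.
\item[(b)] If $n$ is even and does not divide $24$, then $\rho_n^{A(B_n)}$ is not proper.
\end{enumerate}
\end{theorem}

After the preliminaries in Section~\ref{s:prel}, we derive the two generating functions in Section~\ref{s:gf}. Theorems~\ref{t:wreath}, \ref{t:main} and~\ref{t:explicit} are proved in Section~\ref{s:proofs}, Theorem~\ref{t:ABn} in Section~\ref{s:ABn}, and Theorem~\ref{t:class} in Section~\ref{s:exc}. Section~\ref{s:final} describes what remains open.

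\section{Preliminaries}\label{s:prel}

\subsection{Basic notation}

Since $\rho_k^G$ depends only on $k$ modulo $|G|$, we assume from now on that $k\ge1$. The zero function counts as a proper character. For a character $\chi$ of $G$ let
\begin{equation}\label{e:nu}
\nu_k(\chi):=\langle\chi,\rho_k^G\rangle=\frac1{|G|}\sum_{x\in G}\chi(x^k)\in\ZZ .
\end{equation}

\begin{observation}\label{o:basic}
\leavevmode
\begin{enumerate}
\item[(a)] Inflation from a quotient preserves $\nu_k$, and $\nu_k(\chi\otimes\chi')=\nu_k(\chi)\nu_k(\chi')$ on a direct product. Hence a direct product is root-positive if and only if all its factors are.
\item[(b)] If a central element acts in $\chi$ as a scalar $z$, then $\nu_k(\chi)=z^k\nu_k(\chi)$. Hence $\nu_k(\chi)=0$ unless $z^k=1$.
\item[(c)] If $H\trianglelefteq G$ and $G/H$ is abelian then, by orthogonality,
\[
[G:H]\,\rho_k^H=\sum_{\xi\in\Irr(G/H)}\rho^G_{k,\xi}\!\downarrow_H .
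\]
\end{enumerate}
\end{observation}

\subsection{Characters of wreath products}

Each cycle of an element $x\in K\wr S_n$ has a length $\ell$ and a cycle product $g\in K$, the latter defined up to conjugacy. Let $\cyc(x)$ be the number of cycles. Take one alphabet $X_\gamma$ for each $\gamma\in\Irr(K)$, and put
\[
P_\ell(g):=\sum_\gamma\overline{\gamma(g)}\,p_\ell[X_\gamma],\qquad
P(x):=\prod_{\text{cycles of }x}P_\ell(g),
\]
where $p_\ell$ is the power sum symmetric function. The {\em characteristic} of a class function $f$ on $K\wr S_n$ is
\[
\ch f:=\frac1{|K\wr S_n|}\sum_x f(x)P(x).
\]
This map sends the irreducible characters bijectively to the products of Schur functions $\prod_\gamma s_{\lambda(\gamma)}[X_\gamma]$ of total degree $n$ \cite[Ch.~I, Appendix B]{Mac}. Thus $f$ is proper exactly when $\ch f$ is {\em Schur-positive}, namely a nonnegative integer combination of such products.

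Plethysm by $p_r$ is the $\CC$-algebra endomorphism $p_\ell[X_\gamma]\mapsto p_{r\ell}[X_\gamma]$, so that $p_r[P_\ell(g)]=P_{r\ell}(g)$. For $F$ without constant term let
\[
H[F]:=\exp\Big(\sum_{r\ge1}\frac{p_r[F]}r\Big)=\sum_{a\ge0}h_a[F];
\qquad\text{then}\qquad H[-F]=\sum_{a\ge0}(-1)^ae_a[F].
\]
If $F$ is Schur-positive then so are $h_a[F]$ and $e_a[F]$. Indeed, they are the characters of the symmetric and exterior powers of a polynomial representation of a product of general linear groups.

\section{Generating functions for wreath products}\label{s:gf}

Fix a finite group $K$, a linear character $\xi$ of $K$, and $k\ge1$.

\subsection{Twisted root enumerators}

\begin{lemma}\label{l:gf}
For an indeterminate $t$,
\[
\sum_{n\ge0}\frac1{|K\wr S_n|}\sum_{x\in K\wr S_n}t^{\cyc(x)}\tilde\xi(x)P(x^k)=\exp(tR),
\]
where
\[
R:=\sum_{d\mid k}\ \sum_{\substack{j\ge1\\ \gcd(j,k/d)=1}}\frac1{jd\,|K|}\sum_{g\in K}\xi(g)P_j(g^{k/d})^d .
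\]
\end{lemma}

\begin{proof}
Let $x\in K\wr S_\ell$ be a single cycle with product $g$. Put $d:=\gcd(k,\ell)$ and $j:=\ell/d$. Then $x^k$ has $d$ cycles, each of length $j$. Their products are entries of $(x^k)^j=(x^\ell)^{k/d}\in K^\ell$, and are therefore conjugate to $g^{k/d}$. Hence $\tilde\xi(x)P(x^k)=\xi(g)P_j(g^{k/d})^d$.

Exactly $|K\wr S_\ell|/(\ell|K|)$ single cycles have product $g$, read from a fixed base point. The summand is multiplicative over the cycles of $x$, so the exponential formula applies. Finally, $\gcd(k,jd)=d$ if and only if $d\mid k$ and $\gcd(j,k/d)=1$.
\end{proof}

\subsection{Lie characters}

\begin{definition}\label{d:L}
Embed $K\times\ZZ_i$ in $K\wr S_i$, with $K$ diagonal and $\ZZ_i$ generated by an $i$-cycle. Let $\omega_i$ be a faithful linear character of $\ZZ_i$. For a class function $\varphi$ on $K$ define
\[
L_i(\varphi):=\ch\Big((\varphi\otimes\omega_i)\!\uparrow_{K\times\ZZ_i}^{K\wr S_i}\Big),
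\qquad\text{and put}\qquad
\cL_{k,\xi}:=\sum_{i\mid k}L_i\big(\rho^K_{k/i,\xi}\big).
\]
\end{definition}

If $c\in\ZZ_i$ has order $e$, then $(g,c)$ has $i/e$ cycles, each with length $e$ and product $g^e$. The sum of $\omega_i$ over the elements of order $e$ is the M\"obius function $\mu(e)$. By Frobenius reciprocity,
\begin{equation}\label{e:L}
L_i(\varphi)=\frac1{i\,|K|}\sum_{g\in K}\varphi(g)\sum_{e\mid i}\mu(e)P_e(g^e)^{i/e}.
\end{equation}

Let $\sign(x)=(-1)^{n-\cyc(x)}$ be the sign of the permutation underlying $x\in K\wr S_n$.

\begin{theorem}\label{t:identity}
We have
\[
\sum_{n\ge0}\ch\rho^{K\wr S_n}_{k,\tilde\xi}=H[\cL_{k,\xi}]
\qquad\text{and}\qquad
\sum_{n\ge0}(-1)^n\ch\rho^{K\wr S_n}_{k,\,\tilde\xi\cdot\sign}=H[-\cL_{k,\xi}].
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{l:gf} with $t=\pm1$, the left-hand sides are $\exp(\pm R)$. By~\eqref{e:L} and the definition of $\rho^K_{k/i,\xi}$,
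\[
\sum_{r\ge1}\frac{p_r[\cL_{k,\xi}]}r
=\sum_{r\ge1}\sum_{i\mid k}\sum_{e\mid i}\frac{\mu(e)}{ri\,|K|}\sum_{g\in K}\xi(g)P_{re}(g^{ke/i})^{i/e}.
\]
Substitute $d:=i/e$ and $j:=re$, so that $ri=jd$. For given $d\mid k$ and $j\ge1$, the possible values of $e$ are the common divisors of $j$ and $k/d$. The sum becomes
\[
\sum_{d\mid k}\sum_{j\ge1}\Big(\sum_{e\mid\gcd(j,k/d)}\mu(e)\Big)\frac1{jd\,|K|}\sum_{g\in K}\xi(g)P_j(g^{k/d})^d=R.\qedhere
\]
\end{proof}

\section{Root enumerators in $G(m,p,n)$}\label{s:proofs}

\subsection{Proofs of Theorems~\ref{t:wreath} and~\ref{t:main}}

\begin{proof}[Proof of Theorem~\ref{t:wreath}]
Under the hypothesis of (a), each summand of $\cL_{k,\xi}$ is the characteristic of a character induced from a proper one. Hence $\cL_{k,\xi}$ and $H[\cL_{k,\xi}]$ are Schur-positive, and Theorem~\ref{t:identity} gives (a).

The group $G(K,N,n)$ is the kernel of a surjection $K\wr S_n\to K/N$, and the characters of this quotient are the $\tilde\xi$ with $\xi\in\Irr(K/N)$. By (a) and Observation~\ref{o:basic}(c), all multiplicities in $\rho_k^{G(K,N,n)}$ are nonnegative. By Frobenius' theorem they are integers. This proves (b).
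\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have $G(m,p,n)=G(\ZZ_m,\ZZ_{m/p},n)$. The irreducible characters of $\ZZ_m$ are $\gamma_b(g):=g^b$, with $b$ taken modulo $m$. Since $\langle\rho_{h,\gamma_c},\gamma_b\rangle=\frac1m\sum_g g^{c-bh}$,
\begin{equation}\label{e:cyclic}
\rho^{\ZZ_m}_{h,\gamma_c}=\sum_{b:\ bh\equiv c}\gamma_b .
\end{equation}
This is proper, so Theorem~\ref{t:wreath}(b) applies.
\end{proof}

\subsection{Higher Lie characters of $G(m,1,n)$}

Fix a generator $\zeta$ of $\ZZ_m$.

\begin{definition}\label{d:psi}
Let $C$ be the conjugacy class of $G(m,1,n)$ whose elements have $a_{i,b}$ cycles of length $i$ and product $\zeta^b$. The {\em higher Lie character} $\psi^C$ is given by
\[
\ch\psi^C=\prod_{i,b}h_{a_{i,b}}[L_i(\gamma_b)].
\]
Equivalently, it is induced from the linear character of $\prod_{i,b}(\ZZ_m\times\ZZ_i)\wr S_{a_{i,b}}$ which is $\gamma_b\otimes\omega_i$ on each base factor and trivial on each $S_{a_{i,b}}$.
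\end{definition}

For $m=2$ these are the higher Lie characters of type $B$, as one sees by comparing~\eqref{e:L} with~\cite[Theorem 4.3]{AHR}.

\begin{proof}[Proof of Theorem~\ref{t:explicit}]
By~\eqref{e:cyclic}, $\cL_{k,\gamma_c}$ is the sum of $L_i(\gamma_b)$ over the pairs $(i,b)$ with $i\mid k$ and $bk/i\equiv c\pmod m$. These are exactly the pairs for which a cycle of length $i$ and product $\zeta^b$ has $k$-th power $\zeta^cI$. Expanding $H[\cL_{k,\gamma_c}]$ in Theorem~\ref{t:identity} therefore gives
\[
\rho^{G(m,1,n)}_{k,\tilde\gamma_c}=\sum_{C:\ x^k=\zeta^cI\text{ for }x\in C}\psi^C .
\]
The character $\gamma_c$ is trivial on $\ZZ_{m/p}$ if and only if $\zeta^c\in\ZZ_p$. Summing over these $c$ and using Observation~\ref{o:basic}(c) proves the formula. If $k\mid l$, then every class occurring for $k$ also occurs for $l$, so the virtual character $\rho_l-\rho_k$ has no negative multiplicity.
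\end{proof}

\section{Root enumerators in $A(B_n)$}\label{s:ABn}

Here $K=\ZZ_2$. Write $X:=X_{\gamma_0}$, $Y:=X_{\gamma_1}$ and $\delta:=\tilde\gamma_1$, so that $\det=\delta\cdot\sign$ on $B_n$. The {\em odd part} of a symmetric function in $X$ and $Y$ is the sum of its terms of odd degree in $Y$. It corresponds to the characters in which $-1\in B_n$ acts as $-1$. By~\eqref{e:L}, $L_i(\gamma_0)$ and $L_i(\gamma_1)$ are the even and odd parts of $\Lie_i[X+Y]$, where $\Lie_i:=\frac1i\sum_{e\mid i}\mu(e)p_e^{i/e}$.

\begin{proof}[Proof of Theorem~\ref{t:ABn}]
Let $A:=A(B_n)$.

(a) For odd $k$, all $k$-th roots of an element of $A$ lie in $A$, so $\rho_k^A$ is the restriction of the proper character $\rho_k^{B_n}$. Let $k$ be even. Then $2\rho_k^A$ is the restriction of $\rho_k^{B_n}+\rho_{k,\det}^{B_n}$. By Theorem~\ref{t:identity}, the characteristic of the second summand is the part of degree $n$ of
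\[
\sum_{a\ge0}(-1)^{n+a}e_a[\cL_{k,\gamma_1}],\qquad
\cL_{k,\gamma_1}=\sum_{i\mid k,\ k/i\text{ odd}}L_i(\gamma_1).
\]
Each $i$ here is an odd multiple of $2^{v_2(k)}$. So a nonzero term has $n$ even and $a\equiv n/2^{v_2(k)}\pmod2$. Its sign is negative only if $a$ is odd. In that case $v_2(n)=v_2(k)$, and the term has odd degree in $Y$.

(b) Niemeyer and Praeger~\cite{NP} proved that, if $n\nmid24$, at least half of the solutions of $\sigma^n=1$ in $S_n$ are $n$-cycles. Thus there are at most $(n-1)!$ other solutions. Each permutation has $2^{n-1}$ lifts to $A$. Since $n$ is even, every lift $x\in A$ of an $n$-cycle has cycle product $-1$, so $x^n=-1$. Hence
\[
\rho_n^A(1)\le 2^{n-1}(n-1)!\le\rho_n^A(-1).
\]
If $\rho_n^A$ were proper, $-1$ would lie in its kernel, giving $\rho_n^A(-y)=\rho_n^A(y)$ for all $y$. Let $y\in A$ be the permutation matrix of an $(n-1)$-cycle. Then $y=y^n$. On the other hand $-y$ is not a square, since its only cycle of length $1$ has product $-1$. This is a contradiction.
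\end{proof}

\section{Root enumerators in the exceptional groups}\label{s:exc}

By Theorem~\ref{t:main} and Observation~\ref{o:basic}(a), it remains to prove Theorem~\ref{t:class} for $G_4,\dots,G_{37}$. For the structure of these groups see~\cite{LT}. Their conjugacy classes, power maps and character tables are available in~\cite{Atlas,Michel}.

\subsection{Reduction to small values of $k$}

For a character $\chi$ of a finite group $G$ put
\[
\pi_d(\chi):=\sum_{e\mid d}\mu(d/e)\nu_e(\chi),\qquad\text{so that}\qquad \nu_k(\chi)=\sum_{d\mid k}\pi_d(\chi).
\]
Write $\pi_d\ge0$ if $\pi_d(\chi)\ge0$ for all $\chi$. Always $\pi_1\ge0$, and $\pi_2\ge0$ if no Frobenius--Schur indicator is $-1$. Alternating sums of this kind are related to eigenvalues in the work of Boltje and Navarro~\cite{BN}; part (a) below is of the same nature.

\begin{lemma}\label{l:red}
\leavevmode
\begin{enumerate}
\item[(a)] If no element order in $G$ is a proper multiple of $d$, then $\pi_d\ge0$. If, in addition, some element has an eigenvalue of order $d$ in $\chi$, then $\pi_d(\chi)\ge1$.
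\item[(b)] Let $\ell$ be a prime divisor of $|G|$, and $q$ the largest order of an $\ell$-element. Suppose that, for each $u$ of order $q$, the $\ell'$-elements centralizing $u$ form a subgroup $K_u$ which is abelian or isomorphic to $S_3$. Then $\pi_d\ge0$ for all multiples $d$ of $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a_e$ be the average, over $x\in G$, of the multiplicity of a primitive $e$-th root of unity as an eigenvalue of $x$. It does not depend on the root chosen, because $x\mapsto x^j$ is a bijection for $j$ prime to $|G|$. The $k$-th powers of the primitive $e$-th roots of unity add up to $\sum_{d\mid\gcd(e,k)}d\,\mu(e/d)$. Hence $\pi_d(\chi)=d\sum_{s\ge1}\mu(s)a_{ds}$, which under the hypothesis is $d\,a_d$.

(b) By (a) we may assume that $d=qe$ with $\ell\nmid e$. Write $x\in G$ as a commuting product $us$ of an $\ell$-element and an $\ell'$-element. The map $s\mapsto s^\ell$ permutes the $\ell'$-elements centralizing $u$. So, for $c\mid e$, only elements $u$ of order $q$ contribute to $\nu_{qc}-\nu_{qc/\ell}$. Renaming $u^c$ as $u$, we get
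\[
\nu_{qc}(\chi)-\nu_{qc/\ell}(\chi)=\frac1{|G|}\sum_{u\text{ of order }q}\ \sum_{s\in K_u}\big(\chi(s^c)-\chi(u^{q/\ell}s^c)\big).
\]
Decompose the restriction of $\chi$ to $\langle u\rangle\times K_u$ as $\sum_\lambda\lambda\otimes\theta_{u,\lambda}$, with $\lambda\in\Irr(\langle u\rangle)$. Multiplying by $\mu(e/c)$ and summing over $c$ yields
\[
\pi_d(\chi)=\sum_u\frac{|K_u|}{|G|}\sum_\lambda\big(1-\lambda(u^{q/\ell})\big)\,\pi_e(\theta_{u,\lambda}).
\]
For a linear character, $\pi_e$ is $1$ if its order is $e$, and $0$ otherwise. For $S_3$ we have $\pi_e\ge0$ by (a). Thus each term has nonnegative real part.
\end{proof}

\subsection{The thirteen exceptions}

A proper character satisfies $\rho(y)\le\rho(1)$ wherever it is real. In each of
\[
SL_2(3),\qquad \ZZ_3\rtimes\ZZ_4,\qquad SL_2(5),\qquad Sp_4(3)
\]
the central involution has more square roots than the identity: the numbers are $6,6,30,540$ against $2,2,2,92$. The first group is a quotient of $G_4,G_5,G_{25},G_{26}$; the second of $G_8,G_{10}$; the third of $G_{16},G_{18},G_{20}$; and the fourth of $G_{32}$. So $\rho_2$ is not proper in these ten groups.

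Next, $G_{33}\cong\ZZ_2\times U_4(2)$ and $G_{35}\cong U_4(2).2$. Let $\theta$ be one of the two irreducible characters of degree $40$ of $U_4(2)$. The distribution of $x^3$, for uniformly random $x\in U_4(2)$, and the values of $\theta$ are as follows.
\[
\begin{array}{c|ccccccc}
\text{class}&1A&2A&2B&3A\cup3B&4A&4B&5A\\ \hline
\text{probability}&89/2880&9/64&3/32&2/9&3/16&1/8&1/5\\
\operatorname{Re}\theta&40&-8&0&-5&0&0&0
\end{array}
\]
Thus $\nu_3(\theta)=\frac{89}{72}-\frac98-\frac{10}9=-1$. The character of $G_{35}$ induced from $\theta$ equals $\theta+\bar\theta$ on $U_4(2)$ and vanishes elsewhere, so it also has $\nu_3=-1$.

Finally, $W=W(E_8)$ has order $696729600$, and $199952$ of its elements satisfy $x^2=1$. It has two classes of elements of order $5$, with centralizers $\ZZ_5\times\ZZ_2\times S_5$ and $\ZZ_5\times SL_2(5)$. Sorting elements by their $5$-part gives
\[
\frac{\rho_{10}(1)}{|W|}=\frac{199952}{|W|}+\frac{52}{1200}+\frac2{600}<0.047<\frac{30}{600}\le\frac{\rho_{10}(-1)}{|W|}.
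\]
So $\rho_{10}$ is not proper.

In the rest of this section we show that the other twenty-one groups are root-positive.

\subsection{The groups $G_{23}$, $G_{24}$, $G_{27}$, $G_{28}$ and $G_{36}$}

Up to a direct factor $\ZZ_2$, these are $A_5$, $L_3(2)$, $3.A_6$, $W(F_4)$ and $Sp_6(2)$. None has a negative Frobenius--Schur indicator. Lemma~\ref{l:red}(a) now settles $A_5$, $L_3(2)$ and $A_6$, as well as $A_4$, which is needed below.

The maximal element orders, with respect to divisibility, are $12,15$ in $3.A_6$; $8,12$ in $W(F_4)$; and $7,8,9,10,12,15$ in $Sp_6(2)$. In $Sp_6(2)$, Lemma~\ref{l:red}(b) applies with $q=5$ and $K_u\cong S_3$. Only $\pi_3,\pi_4,\pi_6$ remain, on nonlinear characters. Table~\ref{tab:1} lists their values, computed from~\eqref{e:nu}, and none is negative.

As a check, $\sum_\chi\chi(1)\pi_d(\chi)$ must be the number of elements of order $d$. The table gives the correct numbers: $80,228,464$ for $W(F_4)$, and $16352,75600,272160$ for $Sp_6(2)$.

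\begin{table}[ht]
\small\setlength{\arraycolsep}{4pt}
\[
\begin{array}{c|cccc}
3.A_6&3^{(2)}&6&9&15\\ \hline
\pi_3&1&2&2&3\\ \pi_4&0&0&0&0\\ \pi_6&0&1&1&2
\end{array}
\qquad
\begin{array}{c|*{11}{c}}
W(F_4)&2^{(2)}&2^{(2)}&4&4^{(4)}&6^{(2)}&8^{(4)}&9&9^{(2)}&9&12&16\\ \hline
\pi_3&1&0&1&0&1&0&2&1&0&2&0\\
\pi_4&0&0&0&0&2&1&3&3&3&4&1\\
\pi_6&0&1&2&1&2&3&3&4&5&5&7
\end{array}
\]
\[
\begin{array}{c|*{15}{c}}
Sp_6(2)&7&15&21&21&27&35&35&56&70&84&105&105&105&120&168\\ \hline
\pi_3&0&0&1&0&2&1&2&0&1&3&0&2&2&2&5\\
\pi_4&0&1&1&2&2&2&3&3&2&6&6&5&8&6&10\\
\pi_6&1&3&3&5&4&5&6&11&13&16&21&19&20&21&30
\end{array}
\]
\[
\begin{array}{c|*{14}{c}}
Sp_6(2)&189&189&189&210&210&216&280&280&315&336&378&405&420&512\\ \hline
\pi_3&3&0&1&2&4&3&3&5&0&3&3&4&5&7\\
\pi_4&10&10&13&7&13&13&16&16&13&20&18&18&23&26\\
\pi_6&33&38&38&39&38&43&52&53&60&63&72&74&77&97
\end{array}
\]
\caption{Columns are labeled by degrees, with the number of characters in parentheses. For $3.A_6$ we list the characters with one fixed nontrivial central character.}\label{tab:1}
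\end{table}

\subsection{The groups of rank two, and $G_{30}$}

Let $\Gamma$ be the binary tetrahedral, octahedral or icosahedral group. Then $\Gamma/\{\pm1\}$ is $A_4$, $S_4$ or $A_5$, and is root-positive. Call $\alpha\in\Irr(\Gamma)$ a {\em spin} character if $\alpha(-1)=-\alpha(1)$. For such $\alpha$ we have $\pi_d(\alpha)=0$ for odd $d$, $\pi_2(\alpha)\ge-1$, and $\pi_d(\alpha)\ge0$ for even $d>4$ by Lemma~\ref{l:red}(a). Also $\alpha$ vanishes on elements of order $4$. If $n_j$ is the number of elements of order $j$, it follows that
\[
\pi_4(\alpha)=\frac{2n_4-n_8}{|\Gamma|}\,\alpha(1)=\frac{\alpha(1)}2\ge1 .
\]
Hence $\nu_k(\alpha)\ge0$ whenever $4\mid k$.

Each of $G_6,G_7,G_9,G_{11},G_{13},G_{15},G_{17},G_{19},G_{21},G_{22}$ is a central product of some $\Gamma$ with a scalar group $\ZZ_{4a}$. Its irreducible characters have the form $\lambda\otimes\alpha$. The number $\nu_k(\lambda\otimes\alpha)$ is $\nu_k(\alpha)$ if $\lambda^k=1$, and $0$ otherwise. When $\alpha$ is spin, $\lambda^k=1$ forces $4\mid k$. So these groups are root-positive.

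We have $G_{12}\cong GL_2(3)$ and $G_{14}\cong\ZZ_3\times G_{12}$. The quotient $GL_2(3)/\{\pm1\}$ is $S_4$. The three other irreducible characters of $GL_2(3)$ have $\pi_2=0,0,1$, and have $\pi_4=0$ because $2n_4=n_8=12$. The remaining $\pi_d$ are nonnegative as above.

The group $G_{30}=W(H_4)$ is the quotient of $\Gamma\wr S_2$ by $\langle(-1,-1)\rangle$, where $\Gamma=SL_2(5)$. Its quotient $A_5\wr S_2$ is root-positive by Theorem~\ref{t:wreath}. Every other irreducible character $\chi$ lies over $\alpha\otimes\beta$, with $\alpha$ and $\beta$ spin. Then $\nu_k(\chi)=0$ for odd $k$. For even $k$, summing over the two cosets of the base group gives
\[
\nu_k(\chi)=\frac{\chi(1)}{2\alpha(1)\beta(1)}\big(\nu_k(\alpha)\nu_k(\beta)+\nu_{k/2}(\alpha\beta)\big).
\]
The second term is nonnegative, since $\alpha\beta$ is a character of $A_5$. Every spin character of $SL_2(5)$ has $\pi_2=-1$, and has $\pi_4,\pi_6,\pi_{10}\ge1$ by Lemma~\ref{l:red}(a). So $\nu_k(\alpha)$ and $\nu_k(\beta)$ are both nonnegative if one of $4,6,10$ divides $k$, and are both $-1$ otherwise. In either case $\nu_k(\chi)\ge0$.

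\subsection{The groups $G_{29}$ and $G_{31}$}

Let $W=G_{29}$. Its elements of orders $3$ and $5$ have abelian centralizers, and $8$ is a maximal element order. By Lemma~\ref{l:red}, only $k=2,4$ need attention.

In $W/\{\pm1\}$ there are $232$ solutions of $x^2=1$, and the degrees of the real irreducible characters also add up to $232$. So all these characters have indicator $1$. Since $W$ contains the scalar $i$, it has no other real irreducible characters.

For $k=4$ the power map gives
\[
120\,\nu_4(\chi)=\tfrac{67}2\chi(1)+\tfrac{15}2\chi(-1)+15\chi(v)+40\chi(u_3)+24\chi(u_5).
\]
Here $v$ is an involution conjugate to $-v$, and $u_j$ represents the unique class of elements of order $j$. If $\chi(-1)=-\chi(1)$ then $\chi(v)=0$, so the first three terms add up to at least $26\chi(1)$ for every irreducible $\chi$. Also $\chi(u_j)\ge-\chi(1)/(j-1)$. Hence $\nu_4(\chi)\ge0$.

\medskip
Now let $W=G_{31}$, of exponent $120$. Elements of order $5$ have cyclic centralizers, so by Lemma~\ref{l:red}(b) we may assume that $k\mid24$. Let $V$ be the reflection character, and let $\chi\in\Irr(W)$.

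Suppose first that $\chi(-1)=-\chi(1)$. Then $\nu_k(\chi)=0$ unless $4\mid k$. The group $W$ maps onto $S_6$, with reflections going to transpositions, and $\chi$ or $\bar\chi$ equals $V\theta$ for some $\theta\in\Irr(S_6)$. Summing $V(x^k)$ over the fibers of this map gives
\[
720\,\nu_k(\chi)=w_1\theta(1)+w_2\theta_{(3)}+w_3\theta_{(3,3)}-144\,\theta_{(5)},
\]
where the subscripts of $\theta$ are cycle types and, for $k=4,8,12,24$ respectively,
\[
(w_1,w_2,w_3)=(64,160,-80),\ (1024,160,-320),\ (864,0,0),\ (2304,0,0).
\]
For $k>4$ the first term dominates. For $k=4$, the characters $\theta$ of degrees $1,5,5,9,10,16$ (taken up to multiplication by the sign) give $0,1,0,1,1,1$.

Suppose now that $\chi(-1)=\chi(1)$, and put $A:=A(B_6)$. The exterior square of the reflection representation identifies $W/\{\pm1\}$ with the group
\[
\{h: h\in A,\ \delta(h)=1\}\cup\{ih: h\in A,\ \delta(h)=-1\}.
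\]
So there is $\theta\in\Irr(A)$ with $\chi(h)=\theta(h)$ on the first set and $\chi(ih)=\epsilon\,\theta(h)$ on the second. Here $\epsilon=1$ if $\theta(-1)=\theta(1)$, and $\epsilon=i$ otherwise. If $\epsilon^k=1$, then $\nu_k(\chi)=\nu_k(\theta)\ge0$ by Theorem~\ref{t:ABn}(a). If $\epsilon=i$ and $k$ is odd, then $\nu_k(\chi)=0$.

There remains the case $\epsilon=i$ and $k\in\{2,6\}$, in which
\[
\nu_k(\chi)=\frac1{|A|}\sum_{h\in A}\delta(h)\theta(h^k)
=\tfrac12\big\langle\theta,\ (\rho^{B_6}_{k,\delta}+\rho^{B_6}_{k,\sign})\!\downarrow_A\big\rangle .
\]
Let $F_k$ be the odd part, in degree $6$, of $H[\cL_{k,\gamma_1}]+H[-\cL_{k,\gamma_0}]$. By Theorem~\ref{t:identity} it suffices to show that $F_k$ is Schur-positive. We have $H[-\cL_{2,\gamma_0}]=f[X]f[Y]$, where
\[
f=\prod_a(1-x_a)\prod_{a<b}(1-x_ax_b)=1-s_1+s_{21}-s_{22}-s_{311}+\cdots.
\]
Its odd part in degree $6$ is $s_1[X]s_{311}[Y]+s_{21}[X]s_{21}[Y]+s_{311}[X]s_1[Y]$, so $F_2$ is Schur-positive. With $Z:=X+Y$, the difference $F_6-F_2$ is the odd part of
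\[
\Lie_6[Z]+e_2[s_{21}[Z]]-(s_{21}[X]+s_{21}[Y])\,s_{21}[Z].
\]
Replacing $s_{21}[X]+s_{21}[Y]$ by $s_{21}[Z]$ can only decrease the Schur coefficients. The result is the value at $Z$ of
\[
\Lie_6-h_2[s_{21}]=s_{51}+2s_{411}+s_{33}+2s_{321}+2s_{2211}+s_{21111}-s_{222}.
\]
The odd part of $s_{222}[Z]$ is the sum of $s_\lambda[X]s_\kappa[Y]$ over $(\lambda,\kappa)=(221,1)$, $(21,21)$, $(111,111)$, $(1,221)$. All four terms occur in $s_{2211}[Z]$. So $F_6$ is Schur-positive too.

\subsection{The group $G_{34}$}

Here $W=6.U_4(3).2$. Lemma~\ref{l:red}(b) applies with $q=5,7,8$, the groups $K_u$ being abelian. Lemma~\ref{l:red}(a) applies to the proper multiples of $9$. It remains to prove that $\pi_9\ge0$, and that $\nu_k(\chi)\ge0$ for $k=2,3,4,6,12$ and $\chi\in\Irr(W)$.

A real irreducible character is trivial on the central subgroup $\ZZ_3$. The quotient $W/\ZZ_3$ has index $2$ in the full orthogonal group of minus type of degree $6$ over $\mathbb F_3$, all of whose representations are realizable over $\mathbb R$ \cite{Gow}. Each irreducible character of $W/\ZZ_3$ therefore occurs exactly once in some real representation, and so cannot have indicator $-1$. This settles $k=2$.

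Let $t\in W$ have eigenvalues $1,1,1,1,-1,-1$, and let $c\in W$ have eigenvalues $1,1,i,i,-i,-i$. For uniformly random $x\in W$, the class of $x^6$ is distributed as follows.
\[
\begin{array}{cccccccc}
1&t&-t&c&-c&\text{order }3&\text{order }5&\text{order }7\\ \hline
3877/30240&1/8&3/32&1/16&1/16&5/27&1/5&1/7
\end{array}
\]
The classes of $\pm t$ and $\pm c$ together contribute at least $-\chi(1)/32$ to $\nu_6(\chi)$. Indeed, if $\chi(-1)=-\chi(1)$ they contribute $\chi(t)/32$. Otherwise they contribute $\frac7{32}\chi(t)+\frac18\chi(c)$, and the character table shows that $\chi(t)\ge-\chi(1)/15$ and $\chi(c)\ge-\chi(1)/45$. Also $\operatorname{Re}\chi\ge-\chi(1)/2$ on elements of order $3$, and $|\chi|\le2$ on elements of order $5$ or $7$. Therefore
\[
\nu_6(\chi)\ge\Big(\frac{3877}{30240}-\frac1{32}-\frac5{54}\Big)\chi(1)-\frac25-\frac27>-1,
\]
and $\nu_6(\chi)\ge0$ by integrality. The same bound holds for $\nu_{12}(\chi)$, where the squares of $\pm t,\pm c$ contribute $\frac7{32}\chi(1)+\frac18\chi(-t)\ge0$.

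Finally we need $\pi_3$, $\pi_9$ and $\pi_4$. By Observation~\ref{o:basic}(b), $\pi_d(\chi)=0$ unless the order of the central character of $\chi$ divides $d$. Table~\ref{tab:2} lists the remaining values for nonlinear $\chi$, and none is negative. As a check, the sums of $\chi(1)\nu_3(\chi)$, $\chi(1)\pi_9(\chi)$ and $\chi(1)\pi_4(\chi)$, over the characters with any one of the relevant central characters, are $47601$, $483840$ and $340200$. These agree with the class sizes. The proof of Theorem~\ref{t:class} is complete. \qed

\begin{table}[ht]
\scriptsize\setlength{\arraycolsep}{2.5pt}
\[
\begin{array}{c|*{16}{c}}
\text{order }1&21&35&35&90&140&189&210&280^*&315&315&420&560&560^\circ&729&896&1280^\circ\\ \hline
\pi_3&0/0&2/0&1/1&3/0&2/2&5/2&3/3&3/2&4/0&3/1&1/0&1/1&5&7/4&9/9&8\\
\pi_9&3/1&3/1&3/1&9/3&13/7&12/12&17/11&24/16&32/16&26/22&41/27&44/44&40&63/45&72/56&96\\
\pi_4&1&3&2&7&8&11&13&16&18&16&19&25&30&39&49&64
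\end{array}
\]
\[
\begin{array}{c|*{15}{c}}
\text{order }2&20&56&56&70&70^*&120&140^\circ&420^\circ&504&504&540&560&630&896&1280^\circ\\ \hline
\pi_4&1&3&2&5&3&5&4&29&28&26&28&24&34&49&64
\end{array}
\]
\[
\begin{array}{c|*{15}{c}}
\text{order }3&15&21&105&105&105&210&315&336&384&420&630&720^\circ&729&756&945\\ \hline
\pi_3&1/0&1/0&3/0&2/0&2/0&2/1&2/1&4/2&3/3&4/4&7/3&5&7/4&6/5&7/5\\
\pi_9&2/0&3/0&10/5&8/7&12/4&21/10&29/19&32/18&36/20&32/29&49/44&54&63/45&60/51&75/66
\end{array}
\]
\caption{The group $G_{34}$, for one central character of each of the orders $1,2,3$. A column, labeled by $\chi(1)$, stands for $\chi$ and $\chi\cdot\det$; an entry $a/b$ lists their two values in either order. The mark $\circ$ means that $\chi=\chi\cdot\det$, and $*$ that there is a second, complex conjugate, pair.}\label{tab:2}
\end{table}

\section{Final remarks and open problems}\label{s:final}

\subsection{Alternating groups}

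Theorem~\ref{t:ABn} answers only part of~\cite[Problem 7.4]{AHR}. In particular, we have not decided whether the alternating groups are root-positive. By Theorem~\ref{t:identity} with trivial $K$, this is equivalent to the following question.

\begin{problem}
Let $\cL=\sum_{i\mid k}\Lie_i$. Is the part of degree $n$ of
$\sum_{a\ge0}\big(h_a[\cL]+(-1)^{n+a}e_a[\cL]\big)$
Schur-positive for all $n$ and $k$?
\end{problem}

\subsection{Explicit modules}

Theorem~\ref{t:explicit} gives a module with character $p\cdot\rho_k^{G(m,p,n)}$. The division by $p$ relies on Frobenius' theorem.

\begin{problem}
Construct a natural $G(m,p,n)$-module whose character is $\rho_k^{G(m,p,n)}$.
\end{problem}

\end{document}
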